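\documentclass[10pt, twoside]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[theo]{Example}

\def\C{{\mathbb C}}
\def\Hel{{\mathcal H}}
\def\Lie{{\mathcal L}}
\def\R{{\mathbb R}}
\def\vol{{\rm vol}}
\def\Z{{\mathbb Z}}

\title[Helicity by averaging over the Reeb flow]{Helicity of strictly contact vector fields by averaging over the Reeb flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\thispagestyle{plain}

\begin{abstract}
We give a short proof of the formula of S.~M\"uller and P.~Spaeth~\cite{mueller:hvf13} for the helicity of a strictly contact vector field on a closed regular contact three-manifold.
The required primitive is obtained by averaging a two-form over the Reeb flow and contracting it with the Reeb vector field.
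The argument uses Cartan's formula, Stokes' theorem, and the exactness of a three-form of integral zero.
It needs neither the Boothby-Wang quotient and integration along its fibers, nor a Riemannian metric and its Laplacian.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
V.~I.~Arnold~\cite{arnold:ahi86} showed that the average linking of the trajectories of a volume preserving flow in dimension three is measured by a single integral.
Let $M$ be a closed and connected three-manifold, oriented by a volume form $\mu$.
A vector field $X$ on $M$ is called \emph{exact divergence-free} if $\iota_X \mu = d\beta$ for some one-form $\beta$, and the integral in question is its \emph{helicity}
	\[ \Hel (X) = \int_M \beta \wedge d\beta. \]
We refer to the book of Arnold and B.~A.~Khesin~\cite{arnold:tmh98} for the history of this invariant and its role in hydrodynamics.

Arnold asked whether the helicity is unchanged when the flow is conjugated by a volume preserving homeomorphism, and whether it can be defined for flows that are merely continuous.
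For flows without rest points, these questions were recently answered by O.~Edtmair and S.~Seyfaddini, see \cite{edtmair:ueh25} for the precise statement.
Earlier, M\"uller and Spaeth~\cite{mueller:hvf13} had given positive answers in the presence of an invariant regular contact form.
Those answers rest on the following theorem, which expresses the helicity through the contact Hamiltonian alone, without any of its derivatives.
The purpose of this note is to simplify its proof.
The terminology is recalled in Section~\ref{sec:contact}.

\begin{theo}[{\cite[Theorem~1.1]{mueller:hvf13}}] \label{thm:helicity}
Let $\alpha$ be a regular contact form on a closed and connected three-manifold $M$, and set $\mu = \alpha \wedge d\alpha$.
Then every strictly contact vector field $X_H$ is exact divergence-free with respect to $\mu$, and in terms of the function $H = \alpha (X_H)$, its helicity is
	\[ \Hel (X_H) = \left( 4 c (H)^2 - 3 c (H^2) \right) \cdot \vol (M). \]
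Here $\vol (M) = \int_M \mu$, and $c (f) = \vol (M)^{-1} \int_M f \mu$ is the mean value of a function $f$.
\end{theo}

We know of two earlier approaches.
M\"uller and Spaeth pass to the base $B$ of the Boothby-Wang bundle \cite{boothby:cm58}, where $H$ and $d\alpha$ descend to a function $F$ and an area form $\omega$.
Using local trivializations and a partition of unity, they show that mean values on $M$ and $B$ agree \cite[Proposition~4.1]{mueller:hvf13}.
They then solve $d\gamma = (F - c (H)) \, \omega$ on $B$, and both of their proofs start from the pull-back of $\gamma$ to $M$.
N.~K.~Smolentsev~\cite[Section~4]{smolentsev:bim14} obtains an equivalent statement while comparing two bi-invariant metrics.
He works with an associated $K$-contact metric, and inverts the curl operator on strictly contact vector fields by inverting the Laplacian.
For the exactness statement alone, see also \cite{mueller:fsc11} and \cite[Proposition~4.4]{janssens:ice15}.
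The helicity of two-forms pulled back from the base of a circle bundle is discussed by K.~Cieliebak and E.~Volkov~\cite[Section~2.8]{cieliebak:fss15}.

The proof given here requires no quotient, no comparison of integrals on two manifolds, and no metric or elliptic equation.
The three-form $(c (H) - H) \mu$ has a primitive $\sigma$ on $M$ itself, which we may average over the Reeb flow.
If $R$ is the Reeb vector field, the one-form $\lambda = c (H) \alpha + \iota_R \sigma$ then satisfies
	\[ d\lambda = H \, d\alpha, \qquad \lambda (R) = c (H), \]
and the theorem follows from these two equations by expanding a square.

The reduction to finding a primitive of $H \, d\alpha$, that is, identity~(\ref{eqn:contraction}) below, is taken from \cite{mueller:hvf13, mueller:fsc11}.
Averaging and contracting with $R$ is the standard device behind the Gysin sequence of an isometric flow \cite[Section~7.2]{boyer:sg08}, although we do not use that sequence.
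The form $\iota_R \sigma$ takes the place of the pull-back of $\gamma$, and Smolentsev's potential corresponds to the particular choice $\sigma = * d \Delta^{-1} (H - c (H))$.
Our contribution is the observation that any invariant primitive $\sigma$ will do, so that the constructions leading to those potentials can be omitted.

Since the orbit space never appears, the argument also applies when that space is not a manifold.

\begin{prop} \label{pro:isometric}
The conclusion of Theorem~\ref{thm:helicity} holds for every contact form on $M$ whose Reeb flow preserves a Riemannian metric.
\end{prop}

We do not claim this extension as new: regularity is a standing hypothesis in \cite{smolentsev:bim14}, but the calculation there uses only the $K$-contact metric.

Section~\ref{sec:contact} contains the definitions and three elementary identities, and Theorem~\ref{thm:helicity} is proved in Section~\ref{sec:proof}.
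The rest of the note is not needed for that proof.
Section~\ref{sec:isometric} treats Proposition~\ref{pro:isometric} and the three-sphere, and the appendix shows what changes on the three-torus.

\section{Helicity and contact forms} \label{sec:contact}
All forms and vector fields are smooth, and $M$ is connected, as it is throughout \cite{mueller:hvf13}.
Besides Cartan's formula $\Lie_X = d \iota_X + \iota_X d$ and Stokes' theorem, we use one textbook fact: on a closed, connected and oriented manifold, a form of top degree with integral zero is exact \cite[Chapter~17]{lee:ism13}.

For one-forms $\theta$ and $\eta$ on $M$, Stokes' theorem applied to $\theta \wedge \eta$ gives
\begin{equation} \label{eqn:symmetry}
	\int_M \theta \wedge d\eta = \int_M \eta \wedge d\theta.
\end{equation}
In particular, adding a closed form to $\beta$ does not change $\int_M \beta \wedge d\beta$, so the helicity can be computed from any primitive.

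A one-form $\alpha$ on $M$ is a \emph{contact form} if $\mu = \alpha \wedge d\alpha$ vanishes nowhere.
Its \emph{Reeb vector field} $R$ is determined by $\alpha (R) = 1$ and $\iota_R d\alpha = 0$.
Thus $\iota_R \mu = d\alpha$, and by Cartan's formula the flow $\phi^t$ of $R$ preserves $\alpha$ and $\mu$.
For every one-form $\theta$, contracting the vanishing four-form $\theta \wedge \mu$ with $R$ yields
\begin{equation} \label{eqn:reeb}
	\theta \wedge d\alpha = \theta (R) \, \mu.
\end{equation}
The contact form is \emph{regular} if $\phi^t$ defines a free action of $\R / \Z$.
Of this hypothesis we use only that $\phi^1$ is the identity.\footnote{The statement in \cite{mueller:hvf13} also recalls that $\vol (M)$ is an integer. This is a classical property of $\alpha$, unrelated to $X_H$: up to sign, $\vol (M)$ is the Euler number of the circle bundle defined by the action \cite{boothby:cm58}. It plays no part in the proof.}

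A vector field $X$ is \emph{strictly contact} if $\Lie_X \alpha = 0$.
We call $H = \alpha (X)$ its \emph{contact Hamiltonian}, and write $X = X_H$.
By Cartan's formula, $\iota_{X_H} d\alpha = - dH$.
Evaluating on $R$ gives $dH (R) = 0$, so $H$ is invariant under the Reeb flow, or \emph{basic}.
Moreover,
\begin{equation} \label{eqn:contraction}
	\iota_{X_H} \mu = H \, d\alpha + \alpha \wedge dH = 2 H \, d\alpha - d (H \alpha).
\end{equation}

\section{Averaging over the Reeb flow} \label{sec:proof}

\begin{lemma} \label{lem:primitive}
If $\alpha$ is regular and $H$ is basic, there is a one-form $\lambda$ on $M$ with $d\lambda = H \, d\alpha$ and $\lambda (R) = c (H)$.
\end{lemma}

\begin{proof}
Write $c = c (H)$.
The three-form $(c - H) \mu$ has integral zero, so it equals $d\sigma_0$ for a two-form $\sigma_0$.
It is also invariant under the Reeb flow, so the average $\sigma = \int_0^1 (\phi^t)^* \sigma_0 \, dt$ satisfies
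	\[ d\sigma = (c - H) \mu, \qquad \Lie_R \sigma = (\phi^1)^* \sigma_0 - \sigma_0 = 0. \]
Set $\lambda = c \alpha + \iota_R \sigma$.
Then $\lambda (R) = c$, and by Cartan's formula,
	\[ d\lambda = c \, d\alpha - \iota_R d\sigma = c \, d\alpha - (c - H) \, d\alpha = H \, d\alpha. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:helicity}]
Let $\lambda$ be as in the lemma.
By (\ref{eqn:contraction}), the form $\beta = 2 \lambda - H \alpha$ is a primitive of $\iota_{X_H} \mu$, so $X_H$ is exact divergence-free.
Expanding $\beta \wedge d\beta$ and combining the two mixed terms by (\ref{eqn:symmetry}), we get
	\[ \Hel (X_H) = 4 \int_M \lambda \wedge d\lambda - 4 \int_M H \alpha \wedge d\lambda + \int_M H \alpha \wedge d (H \alpha). \]
Since $d\lambda = H \, d\alpha$, the first integrand is $\lambda (R) H \mu$ by (\ref{eqn:reeb}), and the second is $H^2 \mu$.
The third is $H^2 \mu$ as well, because $\alpha \wedge \alpha = 0$.
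Hence
\begin{equation} \label{eqn:general}
	\Hel (X_H) = \int_M \left( 4 \lambda (R) H - 3 H^2 \right) \mu.
\end{equation}
As $\lambda (R) = c (H)$, this equals $\left( 4 c (H)^2 - 3 c (H^2) \right) \cdot \vol (M)$.
\end{proof}

\section{Isometric Reeb flows} \label{sec:isometric}
Regularity served only to produce a primitive $\sigma$ with $\Lie_R \sigma = 0$, and an average over a larger compact group does this equally well.

\begin{proof}[Proof of Proposition~\ref{pro:isometric}]
The isometry group of a closed Riemannian manifold is a compact Lie group acting smoothly \cite{myers:gir39}.
The closure $G$ of the Reeb flow in this group is a compact subgroup, and by continuity it preserves $\alpha$ and $H$.
In the proof of Lemma~\ref{lem:primitive}, take $\sigma = \int_G g^* \sigma_0 \, dg$, where $dg$ is the Haar probability measure.
Then $d\sigma = (c - H) \mu$ and $\Lie_R \sigma = 0$, and the rest of Section~\ref{sec:proof} is unchanged.
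\end{proof}

\begin{exa}
Parameterize $S^3 \subset \C^2$ by $(\sqrt{s} \, e^{2 \pi i \theta_1}, \sqrt{1 - s} \, e^{2 \pi i \theta_2})$, with $0 \le s \le 1$ and $\theta_1, \theta_2 \in \R / \Z$.
For $a, b > 0$, the contact form $\alpha = a s \, d\theta_1 + b (1 - s) \, d\theta_2$ has
	\[ \mu = a b \, ds \wedge d\theta_1 \wedge d\theta_2, \qquad R = \frac{1}{a} \frac{\partial}{\partial \theta_1} + \frac{1}{b} \frac{\partial}{\partial \theta_2}. \]
The Reeb flow preserves the round metric.
It is the Hopf flow if $a = b = 1$, while its orbit space is not Hausdorff if $a / b$ is irrational.
For a function $H = H (s)$, one can take
	\[ \lambda = a \left( \int_0^s H (r) \, dr \right) d\theta_1 + b \left( \int_s^1 H (r) \, dr \right) d\theta_2, \]
and indeed $d\lambda = H \, d\alpha$ and $\lambda (R) = \int_0^1 H (r) \, dr = c (H)$.

The strictly contact vector field $p \frac{\partial}{\partial \theta_1} + q \frac{\partial}{\partial \theta_2}$, where $p, q \in \R$, has contact Hamiltonian $H = a p s + b q (1 - s)$.
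Here $4 c (H)^2 = (a p + b q)^2$ and $3 c (H^2) = a^2 p^2 + a b p q + b^2 q^2$, so the helicity is $a^2 b^2 p q$.
For $a = b = 1$ this agrees with the values found in \cite[Section~5]{mueller:hvf13}.
\end{exa}

\appendix

\section{The three-torus} \label{sec:torus}
The derivation of (\ref{eqn:general}) is valid for any contact form and any primitive $\lambda$ of $H \, d\alpha$.
In general, however, such a primitive need not exist, and if it does, one may not be able to make $\lambda (R)$ constant.
We illustrate the second phenomenon with the example of \cite[Appendix~B]{mueller:hvf13}.

On $T^3 = (\R / 2 \pi \Z)^3$, let
	\[ \alpha = \cos z \, dx - \sin z \, dy, \qquad \nu = - \sin z \, dx - \cos z \, dy. \]
Then $d\alpha = dz \wedge \nu$ and $d\nu = - dz \wedge \alpha$.
The Reeb vector field is $R = \cos z \, \frac{\partial}{\partial x} - \sin z \, \frac{\partial}{\partial y}$, so $\nu (R) = 0$.
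Every function $H (z)$ is the contact Hamiltonian of a strictly contact vector field, namely $X_H = H R - H' \left( \sin z \, \frac{\partial}{\partial x} + \cos z \, \frac{\partial}{\partial y} \right)$.
For a function $u (z)$, the form $\lambda = u \alpha + u' \nu$ satisfies $d\lambda = (u'' + u) \, d\alpha$ and $\lambda (R) = u$.
Thus if $H = u'' + u$, then (\ref{eqn:general}) reads
	\[ \Hel (X_H) = \int_{T^3} \left( 4 u H - 3 H^2 \right) \mu. \]
For $H = \cos (n z)$ with an integer $n \ge 2$, we may take $u = H / (1 - n^2)$, and obtain
	\[ \Hel (X_H) = - \left( 3 + \frac{4}{n^2 - 1} \right) \int_{T^3} H^2 \mu, \]
which recovers the coefficients computed by M\"uller and Spaeth.
Since $c (H) = 0$, the formula of Theorem~\ref{thm:helicity} would give the factor $- 3$ instead.
Some hypothesis on the Reeb flow is therefore necessary.

\end{document}
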